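# Non-fibered knots and persistent orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the group of every non-fibered knot in $S^3$ has a left order in which the peripheral subgroup is bounded, so that every slope is weakly order-detected. For a non-fibered hyperbolic knot in any integer homology sphere, the peripheral subgroup can be made convex. Consequently, any union of two such exteriors has left-orderable fundamental group.

## §0 Introduction

Left orders give one of the main ways to test the L-space conjecture on a knot exterior $M$. A left order on $G=\pi_1M$ restricts to the peripheral subgroup $P\cong\mathbf Z^2$, where a line separates the positive elements from the negative ones. The slope of this line is *weakly order-detected* [BC]. Slopes which are not detected provide a standard obstruction to ordering the groups of Dehn fillings [CLS].

By Ghiggini [Gh] and Ni [Ni], a non-fibered knot in $S^3$ has no non-trivial L-space surgery. The conjectural picture of [BC] and [BGH1] therefore predicts that all of its slopes are order-detected. Delman and Roberts [DR] make a parallel conjecture for foliations. The closest general result is due to Boyer, Gordon and Hu [BGH1]: the slopes whose distance from the longitude divides $2g-1$ are detected, in a sense stronger than ours. Intervals of slopes are known under further hypotheses; see for example [Wa], [Zh].

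In this paper we prove the prediction, for weak detection, for every non-fibered knot in $S^3$. When the knot is hyperbolic we prove more, and in any integer homology sphere: the cusps $G/P$ have a $G$-invariant linear order. This order is *persistent*, in that it can be combined with any order whatever on $P$. It follows that two such exteriors, glued by any homeomorphism, give a manifold with left-orderable group. We do not prove that the Dehn fillings themselves are left-orderable; see §6.

There is an analogy with Brittenham's persistently laminar tangles [Br]. There a transversely oriented lamination is built first, by concatenating ordered sets along a branch curve where nothing has to match. The knot then sits in a gap of the lamination, and the boundary slope can be chosen afterwards. We work with the transverse order alone, concatenating along trees. The construction takes place on one side of a Seifert surface, and is indifferent to how that surface is reglued.

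Several ideas are borrowed. Planar trees are used to produce circular and linear orders in [CD], [BGH2] and [DS]. Circular orders on the boundary components of a universal cover appear, for torus boundary, in [FSS] and [BGH1]. Our hierarchy is an equivariant form of Gabai's [Ga1], in the spirit of Lackenby's taut ideal triangulations [La]. Lemma 3 is related to the amalgamation theorem of Bludov and Glass [BG].

## §1 The necklaces

Let $K$ be a non-trivial knot in an integer homology sphere, with irreducible exterior $M$. Let $F$ be a minimal genus Seifert surface, and let $X$ be $M$ cut open along $F$. **Until §5 we assume that $X$ contains no incompressible torus.** This is automatic if $K$ is hyperbolic.

By hyperbolization, centralizers of non-trivial elements of $\pi_1X$ are cyclic. Also, every finitely generated non-cyclic subgroup maps onto $\mathbf Z^2$. Indeed, it is the group of a compact irreducible 3-manifold with boundary, and if $b_1\le1$ that manifold is a solid torus. All groups in this section are subgroups of $\pi_1X$, and "cyclic" includes trivial.

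The following is a case of the criterion in [ADS].

**Lemma 1.** *If $H\le B$ is trivial or maximal cyclic, then $B/H$ has a $B$-invariant linear order.*

**Proof:** Given $g_1,\dots,g_n\in B\setminus H$, we claim that there are signs $\epsilon_i$ such that no non-empty product of elements of the sets $Hg_i^{\epsilon_i}H$ lies in $H$. The group $\langle H,g_1,\dots,g_n\rangle$ has a non-zero homomorphism $f$ to $\mathbf Z$ which kills $H$. Where $f(g_i)\ne0$, choose $\epsilon_i$ to make $f(g_i^{\epsilon_i})$ positive. Choose the remaining signs by induction on $n$. This proves the claim.

By compactness, signs can be chosen for all of $B\setminus H$ at once. Put $aH<bH$ when $a^{-1}b$ lies in the resulting semigroup. ∎

A *cut* of a non-empty circularly ordered set $\Omega$ is a linear order which induces the circular order. In any larger circularly ordered set, each new point determines a cut of $\Omega$, and the points determining a given cut are linearly ordered. Conversely, we may enlarge $\Omega$ by inserting any linearly ordered set into each cut.

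Fix a group $\Gamma$ and a $\Gamma$-set of *labels*. For $B\le\Gamma$, a *$B$-necklace* is a non-empty circularly ordered set, with an order-preserving action of $B$ and an equivariant map to the labels. Embeddings of necklaces preserve all of this structure. A necklace is *thin* if the stabilizer of every cut is cyclic.

A $B$-necklace $\Omega$ satisfies the *root condition* for $C\le B$ if the following holds:

> If $b\in B$ fixes a cut of $\Omega$ and $1\ne b^n\in C$, then either $b\in C$, or $b$ fixes every label that $b^n$ fixes.

Thinness and the root condition both survive enlargement of the necklace.

**Lemma 2.** *Let $\Omega$ be a $B$-necklace satisfying the root condition for $C$. Suppose that a thin $C$-necklace $\Theta$ is embedded in $\Omega$ and in a $C$-necklace $\Theta'$. Then $\Omega$ can be enlarged, as a $B$-necklace, so that the embedding of $\Theta$ extends to $\Theta'$.*

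**Proof:** Merge $\Omega$ and $\Theta'$ along $\Theta$, placing the points of $\Omega$ before those of $\Theta'$ in each cut of $\Theta$. For a cut $\kappa$ of $\Omega$, let $J_\kappa$ be the linearly ordered set of new points which determine $\kappa$. The stabilizer $C_\kappa$ acts on $J_\kappa$, and is cyclic because $\kappa$ restricts to a cut of $\Theta$.

We first embed $J_\kappa$, $C_\kappa$-equivariantly, in a labelled linearly ordered $B_\kappa$-set $L_\kappa$. If $C_\kappa$ is trivial, take $B_\kappa\times J_\kappa$, ordered lexicographically using Lemma 1. Otherwise $J_\kappa$ is a concatenation of invariant convex sets, each a fixed point or the convex hull of an infinite orbit. We treat these separately and concatenate the results.

For a fixed point $x$, let $\langle b\rangle$ be the maximal cyclic subgroup of $B_\kappa$ containing $C_\kappa$. By the root condition, $b$ fixes the label of $x$. Use $B_\kappa/\langle b\rangle$, ordered by Lemma 1, and send $x$ to the trivial coset.

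For the hull of an infinite orbit $C_\kappa x$, choose the generator $h$ of $C_\kappa$ with $hx>x$, and a left order on $B_\kappa$ with $h>1$. Use $B_\kappa\times[x,hx)$, and send $h^ny$ to $(h^n,y)$. In every case the labels extend equivariantly.

Now choose one cut $\kappa$ from each $C$-orbit, and linearly order these representatives. Into each cut $\kappa'$ of $\Omega$, insert the concatenation of the translates $bL_\kappa\subset B\times_{B_\kappa}L_\kappa$, one for each representative $\kappa$ with $\kappa'=b\kappa$. The result is the required $B$-necklace. ∎

**Lemma 3.** *Let a subgroup of $\Gamma$ act on a tree, without inversions and with finitely many orbits of edges. Suppose we are given, equivariantly, necklaces $\Omega_v$ for the vertex groups and thin necklaces $\Theta_e$ for the edge groups, with $\Theta_e$ embedded in $\Omega_v$ at both ends of $e$. Suppose the root condition holds for each incident pair. Then the $\Omega_v$ embed equivariantly in one necklace for the whole group, by embeddings which agree on the $\Theta_e$.*

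**Proof:** For an edge $e$ from $v$ to $w$, use Lemma 2 to enlarge $\Omega_w$ so that the embedding of $\Theta_e$ extends to the present $\Omega_v$. Replace $\Theta_e$ by that copy of $\Omega_v$, and transport these changes by the group. The hypotheses still hold.

Repeat, visiting each orbit of oriented edges infinitely often, and take unions. In the limit every map $\Theta_e\to\Omega_v$ is a bijection. Since we are on a tree, these bijections identify all the $\Omega_v$ with a single set, on which the group acts. ∎

## §2 The hierarchy

A sutured manifold $N$ has its boundary divided by sutures $\gamma$ into $R_+$ and $R_-$. It is *taut* if it is irreducible and $R_\pm$ are incompressible and norm-minimizing relative to $\gamma$. We use three facts.

(a) If $N$ is taut, then $R_\pm$ are norm-minimizing in the double of $N$ along $R_+\sqcup R_-$ [Ga1, §3].

(b) If a decomposition of $N$ yields a taut sutured manifold, then $N$ is taut, or is a solid torus without sutures [Ga2, Lemma 0.4].

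(c) There is no infinite sequence of decompositions of connected taut sutured manifolds along connected non-separating surfaces. See [Ga1, §4], [Sc, Theorem 4.17], and the formulation in [FK, Theorem 3.5].

A *piece* is a compact connected oriented 3-manifold $Y$, with boundary divided into subsurfaces $V\neq\emptyset$, $R_+$ and $R_-$, subject to two conditions. First, no component of $R_\pm$ is closed. Second, the double $N=DY$ along $V$, with boundary divided into $DR_+$ and $DR_-$, is taut. We think of $V$ as a mirror, and write $\sigma$ for the reflection of $N$.

**Lemma 4.** *If a piece $Y$ is not a ball, it contains a connected non-separating oriented surface $S$, with $\partial S\ne\emptyset$, such that:*

1. *$DS$ is incompressible, and each circle of $\partial(DS)\cap DR_\pm$ is homotopically non-trivial in $N$;*
2. *decomposing $Y$ along $S$ gives a piece.*

*Repeating such decompositions leads to a ball in finitely many steps.*

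**Proof:** Thicken the sutures to annuli, and double $N$ along the rest $R=DR_+\sqcup DR_-$ of its boundary, obtaining $W=N\cup N^*$. Since $N$ is taut and not a ball, $R$ has no disk components, $W$ is irreducible, and $\partial W$ consists of incompressible tori. The reflection $\sigma$ extends to $W$. Its fixed surface $\Phi$ is incompressible, since a compressing disk would double to an essential sphere.

Choose $z\in H^1(Y)$ which is non-zero on $\partial Y$, and pull it back to $\zeta\in H^1(W)$ by folding. Let $\rho$ be dual to $DR_+$, so that $R$ is dual to $2\rho$. Write $x$ for the Thurston norm. The integers $x(\zeta+m\rho)-mx(\rho)$ are non-increasing in $m$ and bounded below. So for large $m$, by (a), the class $\xi=\zeta+m\rho$ satisfies
$$x(\xi+2\rho)=x(\xi)-\chi(R).$$
We also take $m$ so large that $\xi$ is a positive multiple of $\rho$ on each boundary torus whose suture it kills. This includes every torus meeting $\Phi$, because $\sigma$ preserves $\xi$ and reverses that suture.

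*A symmetric surface.* Take an incompressible norm-minimizing surface dual to $\xi$, without spheres or disks. Arrange that its boundary consists of coherently oriented essential curves meeting $\partial R$ and $\partial\Phi$ minimally. Isotope it, rel boundary, to meet $\Phi$ minimally.

Neither half then contains a disk meeting $\Phi$ in a single circle or arc. The first could be removed by isotopy, and the second would double to a compressing disk for $\partial W$. So the doubles of the two halves have no spheres or disks. Both are dual to $\xi$, which is pulled back from $W/\sigma$, and the average of their Euler characteristics is that of the original surface. Both are therefore norm-minimizing.

Among $\sigma$-invariant norm-minimizing surfaces dual to $\xi$, with boundary as above and no spheres or compressible tori, choose $T$ to meet $R$ transversely in the fewest components. Then $T$ is incompressible.

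Every circle of $T\cap R$ is essential in both surfaces. Otherwise we could surger $T$ along an innermost disk of $R$ and its mirror image, which are equal or disjoint, and discard spheres. The oriented cut-and-paste sum $T\oplus R$ thus has no spheres. Its boundary curves are essential, so it has no disks. By the displayed equation it is norm-minimizing.

*The decomposition is taut.* Decompose $N$ along $T\cap N$, obtaining an irreducible sutured manifold $N'$. Each of $R'_\pm$ is a subsurface of $T\oplus R$.

Let $R^*\subset N'$ be a surface without spheres which has the same boundary and class as $R'_+$. Substitute $R^*$ for $R'_+$ in $T\oplus R$. This creates no disk, since the boundary is unchanged. It creates no sphere, since the circles of $T\cap R$ are non-trivial in $W$. Hence $\chi(R^*)\le\chi(R'_+)$, and the same holds for $R'_-$.

It follows that $R'_\pm$ are incompressible, except possibly for torus components. Setting aside components of $N'$ which are balls with one suture, it also follows that they are norm-minimizing.

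A compressible torus in $R'_\pm$ would bound a solid torus component $U$ of $N'$. Its boundary would consist of annuli of $T$ and annuli of $R$, all co-oriented outward or all inward. Replace those annuli of $T$ by the annuli of $R$, reversed and pushed into $N^*$, and do the same for $\sigma U$. This preserves the class and Euler characteristic of $T$ and reduces $T\cap R$, a contradiction. So $N'$ is taut.

*Choosing $S$.* The surface $T\cap Y$ is dual to $z$, so it has a component $S$ with $[\partial S]\ne0$ in $H_1(\partial Y)$. In particular $S$ is non-separating. We push any boundary curves lying in the sutures slightly into $R_+$. Condition 1 then holds.

By (b), decomposing $N$ along $DS$, or along one component of $DS$, gives a taut manifold. The exception in (b) does not arise, since the result is connected and has both $R_+$ and $R_-$ non-empty. A closed component of the new $R_\pm$ of $Y$ would contain a copy of $S$, and would make $\partial S$ null-homologous in $\partial Y$. So condition 2 holds. Finally, (c) applied to the doubles shows that the process stops. ∎

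## §3 The circular order

Let $Y_0,Y_1,\dots,Y_n$ be a sequence of pieces given by Lemma 4, with $n\ge1$, $\pi_1Y_0\le\pi_1X$, and $Y_n$ a ball. Their universal covers are nested.

In the universal cover of a piece, a *wall* is a component of the preimage of $V$, and a *face* is a component of the preimage of $R_\pm$. The *features* of the piece are its walls, together with the points of the lifted sutures which lie on no wall. The features of a face are the components of its intersection with walls, together with the suture points on its boundary. A face is simply connected, and we orient it so that its boundary follows the sutures. Its features are then circularly ordered.

For labels we use the walls of $Y_0$ and one further fixed label $*$. A wall of $Y_i$ is labelled by the wall of $Y_0$ containing it, and everything else by $*$. We assume:

(†) If a non-trivial power of $g\in\pi_1Y_0$ stabilizes a wall of $Y_0$, then so does $g$.

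The root condition then always holds.

A *marking* of $Y_i$ is an equivariant, label-preserving map from its features to a $\pi_1Y_i$-necklace, which embeds the features of each face in their circular order.

**Lemma 5.** *The ball $Y_n$ has a marking.*

**Proof:** The components of $V$ and the faces are incompressible, so they are disks. Thus the sutures are arcs and $N$ is a handlebody. Let $e$ be the number of arcs. It is enough to give the arcs positive lengths so that every face has perimeter 1. For then, collapsing the disks of $V$ and integrating length maps the features to $\mathbf R/\mathbf Z$, correctly on each face. Ties between different faces can be broken arbitrarily.

If $N$ is a ball, then $e=1$ and we are done. Otherwise, suppose that we join all the arcs, through disjoint arcs in $V$, into $c$ directed circles. These bound disjoint disks in $Y_n$. The disks double to a surface with boundary $\gamma$ and Euler characteristic $2c-e$. This surface has no disk components, and it is homologous to $DR_\pm$ because $H_2(N)=0$. By tautness, $R_+$ and $R_-$ have the same number $k$ of faces, and always $c\le k$.

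Form the connected bipartite graph whose vertices are the faces and whose edges are the arcs. Let $U$ be a non-empty proper subset of the faces of $R_+$, and let $U'$ be its set of neighbors. Take as circles the boundaries of the faces in $U$, and of the faces of $R_-$ not in $U'$.

The remaining arcs are those between $U'$ and $R_+\setminus U$. There is at least one, by connectedness. Around a disk of $V$, each maximal proper run of faces from $U\cup U'$ is flanked by two remaining arcs, one entering and one leaving. Join these by an arc parallel to the run. This produces at least one more circle, disjoint from the others. Hence
$$|U|+(k-|U'|)+1\le k,$$
that is, $|U'|>|U|$.

By Hall's marriage theorem, applied after deleting the two ends of any given edge, every edge lies in a perfect matching. The average of all perfect matchings gives the required lengths. ∎

For the inductive step we need a source of thin necklaces. Let $Q$ be a compact oriented surface with boundary. Consider an invariant, naturally ordered set of points, arcs, components or ends of $\partial\widetilde Q$, which represents every component of $\partial\widetilde Q$. *Such a set is thin.* This is clear if $\pi_1Q$ is cyclic. Otherwise, give the interior of $Q$ a hyperbolic metric of finite area. The set maps monotonically onto the parabolic points, so each cut determines a point at infinity. The stabilizer of such a point is cyclic.

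**Lemma 6.** *If $Y'=Y_{i+1}$ has a marking, then so does $Y=Y_i$.*

**Proof:** Let $S$ be the decomposing surface. A *seam* is a component of the preimage of $\partial S\cap R_\pm$; it is an arc or a line. The seams cut the faces of $Y$ into *patches*. The *ends* of an arc seam are the features at its endpoints. The ends of a line are two new symbols, labelled $*$. The two ends of an arc seam cannot lie on the same wall, by condition 1 of Lemma 4.

For a patch or a lift of $S$, call it $D$, let $\Theta(D)$ be the circularly ordered set consisting of:

- the components of its intersection with walls;
- its points on the lifted sutures of $Y$;
- the ends of its line seams.

Each face of $Y'$ is a union of patches and copies of lifts of $S$. On one side of $S$, a seam is interior to such a face. On the other side, it is part of a suture common to two faces.

(1) *Ends of suture lines.* Let $\Omega$ be the necklace marking $Y'$. For a lifted closed suture $\ell$ of $Y'$, let $I_\ell\subset\Omega$ be the union of the intervals running from the mark of a point of $\ell$ to the mark of a later point. Insert two new points, labelled $*$, into every cut of $\Omega$. Mark the forward end of $\ell$ by the first new point in the cut just after $I_\ell$. Mark the backward end by the second new point in the cut just before $I_\ell$.

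In either face along $\ell$, all other features are marked outside $I_\ell$. So the same two marks serve for both faces, and they are in the correct order.

(2) *Ends of interior seams.* In a face of $Y'$, the features and the ends of lines can be represented by disjoint proper rays, and so are circularly ordered. Those marked so far form a thin necklace for the stabilizer of the face. Apply Lemma 2 once for each orbit of faces. We may then assume that the ends of interior line seams are also marked, in the correct order.

Now every $\Theta(D)$ is embedded in $\Omega$. The only thing to check is that two wall components of $D$ cannot lie in one wall component of the face containing $D$. If they did, the stretch between them would be cut off by a seam with both ends on that wall.

(3) *Gluing.* Apply Lemma 3 to the tree dual to the lifts of $S$, using copies of $\Omega$ at the vertices and the thin necklaces $\Theta(\widetilde S)$ at the edges. A wall of $Y$ is assembled from walls of $Y'$ along components of their intersections with lifts of $S$. It therefore receives a single mark. So does each suture point, and each end of a seam.

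(4) *The faces of $Y$.* A face is a tree of patches. Two patches adjacent along a seam share its two ends $a\ne b$. These are consecutive in both patches, in opposite directions. So the marks of one patch lie in the interval $[a,b]$, and those of the other in $[b,a]$. By induction over finite subtrees, the features of the whole face are embedded in the correct order. ∎

We now return to $X$. Let $V\subset\partial X$ consist of the two copies of $F$, and define the walls of $X$ as before.

**Proposition.** *The walls of $X$ have a $\pi_1X$-invariant circular order.*

**Proof:** By the characteristic submanifold theorem [JS], [Jo] and hyperbolization [Mo], there are disjoint essential annuli, with boundary in $V$, which cut $X$ into parts $Y$ of three kinds:

- $I$-bundles over surfaces of negative Euler characteristic, meeting $V$ in the $\partial I$-bundle;
- solid tori, meeting $V$ in parallel homotopically non-trivial annuli;
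- parts whose double along $V\cap Y$ is hyperbolic of finite volume.

In each part, the rest of the boundary consists of annuli.

The walls of each part have an invariant circular order. An $I$-bundle has only two walls. The walls of a solid torus are parallel strips on a cylinder.

A part of the third kind is a piece $Y_0$, with $R_+$ the annuli and $R_-$ empty. By Mostow rigidity its walls are disjoint geodesic planes. Suppose that $g^n$ stabilizes one of them. If $g$ is loxodromic, its axis lies in that plane and in its $g$-translate, so the two coincide. If $g$ is parabolic, it is a Euclidean translation parallel to the plane. Thus (†) holds, and Lemmas 4, 5 and 6 give a marking of $Y_0$. Distinct walls have distinct labels, hence distinct marks, and we pull back the circular order.

Now take the walls of $X$ as labels, and apply Lemma 3 to the tree dual to the annuli. At a vertex, use the walls of the part. At an edge, use the two walls which meet the lifted annulus. They are distinct because the annulus is essential, and they form a thin necklace because the edge group is cyclic.

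The root condition holds. In parts of the first and third kinds, each annulus group is maximal cyclic. In a solid torus, an element fixing a cut fixes each of the finitely many walls, and so lies in the annulus group.

Each wall of $X$ therefore receives a single mark, which carries that wall as its label. So the walls embed equivariantly in a $\pi_1X$-necklace. ∎

## §4 Persistence

Let $\mathcal T$ be the tree dual to the lifts of $F$ in $\widetilde M$. The edges at a vertex are the walls of a copy of $X$, so the Proposition orders them circularly and $G$-equivariantly. Any finite subtree then has a preferred embedding in the plane. Walking around larger and larger subtrees gives a $G$-invariant circular order on the set $\Omega$ of all sides of edges and all ends of $\mathcal T$.

The boundary plane stabilized by $P$ crosses the lifts of $F$ always in the same direction, so it determines a line in $\mathcal T$. The longitude $\lambda$ fixes this line pointwise, and the meridian $\mu$ translates along it. Let $\omega$ be its forward end. This is where we put the knot.

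**Lemma 7.** *$G$ acts on a linearly ordered set with a point $\widetilde\omega$ whose stabilizer contains $P$ and fixes $\omega$.*

**Proof:** Cut $\Omega$, and concatenate $\mathbf Z$ copies of the result to form $\widetilde\Omega$, with shift $s$. Each automorphism of $\Omega$ lifts to an order-preserving map commuting with $s$, uniquely up to powers of $s$. Since $H^2(G;\mathbf Z)=H^2(M;\mathbf Z)=0$, the action of $G$ lifts.

The group $\pi_1F$ fixes a side of an edge, and acts on the lifts of that side by a homomorphism to $\langle s\rangle$. As $\lambda$ is a product of commutators in $\pi_1F$, it fixes all of these lifts. Exactly one lift of $\omega$ lies between two consecutive ones, so $\lambda$ also fixes each lift $\widetilde\omega$.

Finally, $\mu\widetilde\omega=s^k\widetilde\omega$ for some $k$. Let $\phi:G\to\mathbf Z$ be the homomorphism with $\phi(\mu)=1$, and let $g$ act instead as $s^{-k\phi(g)}g$. Now both $\mu$ and $\lambda$ fix $\widetilde\omega$. ∎

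**Theorem 1.** *Let $K$ be a non-fibered hyperbolic knot in an integer homology sphere. Then $G/P$ has a $G$-invariant linear order. Every left order on $P$ extends to a left order on $G$ in which $P$ is convex.*

**Proof:** We show that the stabilizer of $\omega$ is $P$. Suppose that $g\notin P$ fixes $\omega$. Then $\lambda$ and $g\lambda g^{-1}$ both fix a ray in $\mathcal T$. They are parabolics with different fixed points, so the group they generate contains a loxodromic element. This element stabilizes infinitely many lifts of $F$.

Since $F$ is not a fiber, $\pi_1F$ is geometrically finite, by Thurston and Bonahon [Bo]. The thick part of its convex core is compact. So a point of $\mathbf H^3$ lies in the convex hulls of the limit sets of only finitely many lifts of $F$. A point on the axis of our loxodromic element lies in infinitely many, a contradiction.

By Lemma 7, $G/P$ is therefore the orbit of $\widetilde\omega$, and is linearly ordered. Given a left order on $P$, declare $g\in G$ positive if $gP>P$, or if $g$ is a positive element of $P$. ∎

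In particular every slope on $K$, rational or not, is weakly order-detected.

To pass to closed manifolds we use the theorem of Bludov and Glass [BG, Theorem A]. Suppose that groups $A$ and $B$ have non-empty, conjugation-invariant families of left orders, with the same set of restrictions to a common subgroup $C$. Then any two members which agree on $C$ extend to a left order on $A*_CB$.

**Corollary.** *Let $M_1$ and $M_2$ be exteriors of non-fibered hyperbolic knots in integer homology spheres. For every homeomorphism $f:\partial M_1\to\partial M_2$, the group $\pi_1(M_1\cup_fM_2)$ is left-orderable.*

**Proof:** Use the family of all left orders on each side. By Theorem 1, each family restricts to the set of all left orders on the torus group. ∎

No condition on the gluing or on the homology of the union is needed. By comparison, the general result of [BGH1] for toroidal manifolds requires $|H_1|\le4$.

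## §5 Generalizations

Theorem 1 fails for cable knots, because the cabling slope has a root outside $P$. What survives for all knots is that $P$ can be bounded.

We use two further results. Boyer and Clay [BC, Theorem 1.7] show that if some slope is not weakly order-detected, then $P$ is cofinal in every left order on $G$. Boyer, Gordon and Hu [BGH1, Theorem 1.5] show that the group of a non-trivial knot of genus $g$ acts on $\mathbf R$, commuting with unit translation, so that the peripheral subgroup fixes a point of $\mathbf R/\mathbf Z$ and the longitude has translation number $\pm(2g-1)$. Recall also that knot groups are left-orderable [BRW].

**Theorem 2.** *Let $K$ be any non-fibered knot in $S^3$. Then $G$ has a left order in which $P$ is bounded. Consequently every slope on $K$ is weakly order-detected.*

**Proof:** Suppose first that $X$ contains no incompressible torus, so that Lemma 7 applies. If $G$ fixed $\omega$, then one copy of $\pi_1F$ would be all of $\pi_1X$. By Stallings' theorem $X$ would be a product, and $K$ would be fibered. So the stabilizer of $\widetilde\omega$ is a proper subgroup containing $P$. Order its cosets using Lemma 7, and refine by any left order on the stabilizer. The stabilizer is then a proper convex subgroup, so it is bounded.

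Now suppose that $X$ contains an incompressible torus $T$. On one side, $T$ bounds a solid torus containing $K$ and $F$. On the other side it bounds the exterior $E$ of a non-trivial knot, with meridian $\mu'$ and longitude $\lambda'$. Write $M=M_0\cup_TE$. Inclusion in the solid torus gives $\psi:\pi_1M_0\to\mathbf Z$, with $\psi(\lambda')=1$ and $\psi(\mu')=0$. Since $K$ bounds $F$ in the solid torus, $\psi(P)=0$.

There are exactly two left orders on $\pi_1T$ in which $\mu'^a\lambda'^b$ is positive whenever $b>0$. We find a conjugation-invariant family on each side which restricts to these two.

On $\pi_1M_0$, take all left orders in which $\psi(g)>0$ implies $g>1$. Both restrictions occur, since we may reverse the order on $\ker\psi$.

On $\pi_1E$, start with the action from [BGH1]. Twist it by integer translations, and reverse $\mathbf R$ if necessary, so that $\mu'$ has a fixed point and $\lambda'$ has positive translation number. Take all orders obtained by choosing a point of $\mathbf R$, ordering its orbit, and refining by a left order on its stabilizer. If $b>0$, then $\mu'^a\lambda'^b$ moves every point upward, and so is positive in all of these orders. Both signs of $\mu'$ occur, by choosing a point which $\mu'$ fixes.

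By [BG], some left order on $G$ restricts to a member of the first family. In this order every element of $P$ lies between $\lambda'^{-1}$ and $\lambda'$.

In either case $P$ is not cofinal, and the last assertion follows from [BC]. ∎

Equivalently, a knot in $S^3$ with even one slope that is not weakly order-detected must be fibered. This is the counterpart, for left orders, of the theorem that L-space knots are fibered.

## §6 Concluding remarks

The order in Theorem 1 can be turned back into a branched surface. Take an ideal triangulation of $M$ in which each lifted edge joins distinct cusps. The order directs the edges, with no cycle on any tetrahedron. The dual spine thus becomes a transversely oriented branched surface, whose complement is a collar of $\partial M$. Like the branched surface of [Br], it carries no closed surface, since such a surface would have positive intersection number with a closed loop.

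We have not shown that the triangulation can be chosen to make the horizontal boundary incompressible. That is the main step separating Theorem 1 from the existence of a persistent essential lamination. Nor have we shown that the orders can be chosen so that all conjugates of $P$ see the same slope, which is the stronger form of detection used in [BGH1]. The conjecture of Delman and Roberts, and left-orderability of the fillings, therefore do not follow from what is proved here.

The hypothesis that the ambient manifold is an integer homology sphere was needed essentially only in Lemma 7, to unroll a circle into a line. The circular order itself depends only on the complement of the Seifert surface, and persists under every regluing. Can the Euler class of that order be computed from the hierarchy, and does its vanishing predict which regluings have no pair of L-space fillings?
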